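\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\NN{{\mathbb N}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Asymptotics of Matrix Orthogonal Polynomials\\ via the Stokes Data of their Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the large degree behavior of matrix polynomials orthogonal on the real line with respect to $\bm W=\bm T\bm T^*$, where $\bm T'=\bm G\bm T$ and $\bm G$ is any matrix polynomial of odd degree whose leading coefficient has its spectrum in the open left half plane. No commutativity is assumed. We show that the $n$-th root asymptotics is given by the largest subharmonic family of ultrametric norms compatible with the Stokes data of $\bm T$. It follows that the contracted zeros have a limit distribution with piecewise algebraic density, that the extreme zeros converge, and that so does the spectral curve of the associated Lax matrix. For linear $\bm G$ we solve the extremal problem explicitly and prove the matrix version of Freud's conjecture. For cubic $\bm G$ we show that arbitrarily small lower order terms can change the limit distribution, which never happens for scalar weights.

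\medskip\noindent
\emph{Mathematics Subject Classification:} 42C05; 34M40; 31A15
\end{abstract}

\section{Introduction}

Matrix orthogonal polynomials on the real line (MOPRL) were introduced by Krein~\cite{Kr}; a modern account is~\cite{DPS}. Much of the scalar theory carries over to them. The asymptotic theory for exponential weights is an exception. Its basic tool, the equilibrium measure in an external field, has no evident counterpart when different directions in $\CC^N$ feel different fields. In this paper we supply such a counterpart for weights that satisfy a Pearson equation.

Let $\bm W$ be a positive definite $N\times N$ weight on $\RR$ with finite moments, and let $\bm P_n(x)=\bm\kappa_nx^n+\cdots$ be orthonormal polynomials, $\int \bm P_n\bm W\bm P_m^*\,dx=\delta_{n,m}\bm I$. They satisfy
\begin{gather}\label{ttrr}
x\bm P_n=\bm A_{n+1}\bm P_{n+1}+\bm B_n\bm P_n+\bm A_n^*\bm P_{n-1},\qquad \bm A_n=\bm\kappa_{n-1}\bm\kappa_n^{-1},\qquad \bm B_n=\bm B_n^*.
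\end{gather}
The zeros of $\bm P_n$ are by definition the $nN$ zeros of $\det\bm P_n$. They are the eigenvalues of the compression of multiplication by $x$ to the vector polynomials of degree less than $n$. Matrices are written in boldface, and $\bm F^*(z)$ means $\bm F(\bar z)^*$. The letters $C$ and $c$ denote positive constants independent of $n$.

Gr\"unbaum, de la Iglesia and Mart\'{\i}nez-Finkelshtein~\cite{GIM} singled out the weights
\begin{gather}\label{pearson}
\bm W=\bm T\bm T^*,\qquad \bm T'=\bm G\bm T,\qquad \det\bm T(0)\ne0,\qquad \bm G(x)=\bm Mx^{d-1}+\cdots,
\end{gather}
where $\bm G$ is a matrix polynomial. For these weights the Riemann--Hilbert problem of the MOPRL can be given constant jumps. This produces a Lax pair, ladder operators, and non-commutative equations of discrete Painlev\'e type for the recurrence coefficients; see also~\cite{BFM,CM}. The behavior of all these objects as $n\to\infty$ was left aside in~\cite{GIM}, and it is our subject. We assume throughout that
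\begin{gather}\label{stable}
d\ge2\ \text{is even, and the eigenvalues } \mu_1,\dots,\mu_N \text{ of } \bm M \text{ have negative real parts.}
\end{gather}
The matrix $\bm M$ need not be diagonalizable, and the lower coefficients of $\bm G$ are arbitrary. Any other weight of the form~\eqref{pearson} with finite moments is a borderline case, in which $\bm M$ has an eigenvalue on the imaginary axis.

For $N=1$ the answer is classical and depends only on the leading coefficient. Freud~\cite{Fr} conjectured that $A_n/n^{1/d}$ converges, and this was proved in~\cite{Ma,LMS}. The zeros divided by $n^{1/d}$ follow the Ullman distribution~\cite{MS,Ra}, and strong asymptotics were obtained in~\cite{DKMVZ}.

For $N>1$ much less is known. The zero distribution can be computed when the behavior of the recurrence coefficients is given~\cite{DD,DLS}, and an explicit family whose coefficients have non-scalar limits appears in~\cite{BCD}. The steepest descent method has been applied on $[-1,1]$ in~\cite{DKR}, and to a scalar varying exponential times a fixed matrix in~\cite{DR,La}. Alves~\cite{Al} treats $2\times2$ varying weights with two different exponential rates, under a commutation hypothesis that reduces the problem to scalar orthogonality. In~\eqref{pearson} there is in general neither a scalar exponential factor nor such a reduction. Already for $d=2$, the matrix $\bm T$ is the time ordered exponential met in~\cite[Section~4.1.3]{GIM}.

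Our main result, Theorem~\ref{main}, covers all the weights \eqref{pearson}, \eqref{stable}. For every constant vector $v\neq0$ and non-real $z$ we prove that the limit
\begin{gather*}
u(z,v)=\lim_{n\to\infty}\frac1n\log\big|(\bm P_n\bm T)\big(n^{1/d}z\big)\,v\big|
\end{gather*}
exists. It is the largest function that is subharmonic in $z$, ultrametric in $v$, nonpositive on $\RR$, and compatible at infinity with the growth of $\bm T(z)v$. From $u$ we obtain the limit distribution of the zeros, the limits of the extreme zeros, the geometric mean of the recurrence coefficients, and the limit of the spectral curve of the Lax matrix.

For $N=1$ our extremal function is the familiar one of weighted potential theory~\cite{ST}. Spaces of ultrametric norms go back to Goldman and Iwahori~\cite{GI}, and their role in WKB problems of higher rank was brought out by Katzarkov, Noll, Pandit and Simpson~\cite{KNPS}. We borrow that point of view, but use only linear algebra and the maximum principle. The key step is a pairing between an arbitrary competitor and the functions of the second kind.

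In Section~\ref{sec:system} we show that the recurrence coefficients have exact order $n^{1/d}$, and we rewrite the Riemann--Hilbert solution as a differential system with a large parameter and bounded coefficients. Section~\ref{sec:extremal} contains the extremal problem, the main theorem and its proof.

In Section~\ref{sec:examples} we turn to the two cases used as examples in~\cite{GIM}. In the Hermite case $d=2$ we prove Freud's conjecture for every $N$: the eigenvalues of $\bm A_n^*\bm A_n/n$ tend to $1/(2|\Re\mu_j|)$, and $\bm B_n/\sqrt n\to\bm 0$. In the Freud case $d=4$ one might expect the zeros to follow, in the same way, a mixture of Ullman distributions determined by $\bm M$. We show that for real $2\times2$ weights with two distinct real $\mu_j$ this is generically false. The obstruction is a Stokes multiplier of $\bm T$.

\section{The Riemann--Hilbert system for large degree}\label{sec:system}

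\subsection{Growth of the weight}

From now on $n$ is large, $\CC_\pm$ are the open upper and lower half planes, and
\begin{gather*}
R=n^{1/d},\qquad q_j(z)=\Re\big(\mu_jz^d\big)/d.
\end{gather*}
If $e_1,\dots,e_N$ is a basis of column vectors, then $e^1,\dots,e^N$ is the dual basis of row vectors.

\begin{Lemma}\label{sector}
For every closed sector $\mathcal S$ with vertex $0$ and opening at most $\pi/d$ there is a basis such that, uniformly as $z\to\infty$ in $\mathcal S$,
\begin{gather}\label{stokes}
\log|\bm T(z)e_j|\le q_j(z)+o\big(|z|^d\big),\qquad \log\big|e^j\bm T^{-1}(z)\big|\le -q_j(z)+o\big(|z|^d\big).
\end{gather}
\end{Lemma}

\begin{proof}
We use Sibuya's splitting theorem~\cite[Section~12]{Wa}. In an open sector of opening at most $\pi/d$ it provides a holomorphic gauge transformation, tending to an invertible matrix at infinity in closed subsectors, which splits $\bm T'=\bm G\bm T$ into blocks with coefficients $z^{d-1}(\mu\bm I+\bm N+\mathcal O(1/z))$. Here $\mu$ is an eigenvalue of $\bm M$ and $\bm N$ is nilpotent, hence similar to a matrix of arbitrarily small norm. So a fundamental solution of the block and its inverse are bounded by $\exp(\pm\Re(\mu z^d)/d+o(|z|^d))$. This gives~\eqref{stokes} in closed subsectors of the interior of $\mathcal S$. Gronwall's inequality along circular arcs extends it to $\mathcal S$.
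\end{proof}

We call such a basis a \emph{Stokes basis} of $\mathcal S$. Since $|e^jv|\le|e^j\bm T^{-1}||\bm Tv|$, for $v\ne0$ we get
\begin{gather}\label{tau}
\tau(z,v):=\lim_{r\to\infty}r^{-d}\log|\bm T(rz)v|=\max\big\{q_j(z):e^jv\ne0\big\},\qquad z\in\mathcal S.
\end{gather}
As a function of $z\in\CC$, $\tau$ is continuous, subharmonic and homogeneous of degree $d$. It records the leading part of the Stokes filtration of $\bm T$, see~\cite{Mal}. In general no single basis serves for all sectors. By Lemma~\ref{sector} and~\eqref{stable},
\begin{gather}\label{Tbounds}
\big\|\bm T^{\pm1}(z)\big\|\le Ce^{C|z|^d}\ \ \text{in }\CC,\qquad \|\bm T(z)\|\le Ce^{-c|z|^d}\ \ \text{if }|\Im z|\le c|\Re z|.
\end{gather}

\subsection{Size of the recurrence coefficients}

Let $V_n\subset L^2(\RR;\CC^N)$ be the space of functions $p\bm T$, where $p$ is a row polynomial of degree at most $n$. The rows of $\bm\Psi_k=\bm P_k\bm T$, $k\le n$, are an orthonormal basis of $V_n$.

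\begin{Lemma}\label{apriori}
There is a constant $L$ such that every $f=p\bm T\in V_n$ with $\|f\|=1$ satisfies
\begin{gather}
|p(Rz)|\le e^{Cn}(1+|z|)^n\ \ \text{in }\CC,\qquad |f(Rz)|\le e^{Cn-cn|z|^d}\ \ \text{if }|\Im z|\le1,\label{pointwise}\\
\int_{|x|>LR}\big(1+x^2\big)|f|^2\,dx\le e^{-n},\label{tail}\\
\|xf\|\le CR,\qquad \|f'\|\le Cn/R,\qquad \|f(\cdot+iR/n)\|\le C.\label{markov}
\end{gather}
\end{Lemma}

\begin{proof}
By~\eqref{Tbounds}, $|p|\le e^{Cn}|f|$ on $[-R,R]$. Expanding $p(R\,\cdot)$ in Legendre polynomials gives the first inequality in~\eqref{pointwise}, and the second follows from~\eqref{Tbounds}. They imply~\eqref{tail} and the bound for $\|xf\|$. They also give $\|f(\cdot\pm iR)\|\le e^{Cn}$. By Plancherel's theorem, $\int e^{2R|\zeta|}|\hat f|^2d\zeta\le e^{Cn}$, so that $\int e^{2R|\zeta|/n}|\hat f|^2d\zeta\le C$ by Jensen's inequality. The last two bounds follow.
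\end{proof}

We will use the Christoffel--Darboux formula
\begin{gather}\label{CD}
(t-z)\sum_{k<n}\bm P_k^*(t)\bm P_k(z)=\bm P_n^*(t)\bm A_n^*\bm P_{n-1}(z)-\bm P_{n-1}^*(t)\bm A_n\bm P_n(z).
\end{gather}
Put $\bm K_n(z)=\sum_{k<n}\bm\Psi_k(z)^*\bm\Psi_k(z)$, so that $v^*\bm K_n(z)v$ is the maximum of $|f(z)v|^2$ over unit vectors $f\in V_{n-1}$. Taking $t=\bar z$ in~\eqref{CD} gives
\begin{gather}\label{CD2}
\Im z\;v^*\bm K_n(z)v=\Im\big((\bm\Psi_{n-1}(z)v)^*\bm A_n\bm\Psi_n(z)v\big).
\end{gather}

\begin{Proposition}\label{size}
We have $\|\bm A_n\|+\|\bm B_n\|\le CR$ and $\|\bm A_n^{-1}\|\le C/R$.
\end{Proposition}

\begin{Remark}
For $N=1$ the lower bound comes from differentiating $P_n$. This does not work here, since $\bm P_n'\bm T=\bm\Psi_n'-\bm\Psi_n\bm T^{-1}\bm G\bm T$, and $\bm T^{-1}\bm G\bm T$ may be exponentially large.
\end{Remark}

\begin{proof}
The first bound follows from~\eqref{markov}. For the second, we claim that
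\begin{gather}\label{Klower}
\bm K_n(x_0+iR/n)\ge c\,(n/R)\,\bm I,\qquad -cR\le x_0\le cR.
\end{gather}
Assume this, and let $\sigma$ be the least singular value of $\bm A_n$. At $z=x_0+iR/n$ we can choose a unit vector $v$ such that $\bm\Psi_n(z)v$ is a multiple of the corresponding right singular vector. Then~\eqref{CD2} gives $c\le\sigma\|\bm\Psi_{n-1}(z)\|\|\bm\Psi_n(z)\|$. Integrating in $x_0$ and using~\eqref{markov}, we get $cR\le C\sigma$.

To prove~\eqref{Klower}, let $m=\lfloor\varepsilon n\rfloor$ with $\varepsilon<1/2$, let $r=m^{1/d}$, and let $\bm\Theta$ be the Taylor polynomial of degree $m$ of $\bm T^{-1}$ at the origin. Cauchy's estimates on $|z|=r$ and~\eqref{Tbounds} give constants $\rho<1$, $C_0$ and $c$, independent of $\varepsilon$, such that
\begin{gather*}
\|\bm\Theta\bm T-\bm I\|\le\tfrac12\ \ \text{for }|z|\le\rho r,\qquad \|(\bm\Theta\bm T)(x)\|\le e^{C_0m-c|x|^d}\ \ \text{for }x\in\RR.
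\end{gather*}
Let $|x_0|\le\rho r/2$. For a large constant $L_1$ put $t=(x-x_0)/(L_1R)$, $\eta=\rho r/(2L_1R)$ and $k=\lfloor n/9\rfloor$. With the Chebyshev polynomials $\mathsf T_k$, define
\begin{gather*}
s(x)=\frac{\mathsf T_k(1+\eta^2-t^2)}{\mathsf T_k(1+\eta^2)}\cdot\frac{\mathsf T_{2k+1}(t)}{(2k+1)t}.
\end{gather*}
The first factor has modulus at most $1$ for $|t|\le1$, and at most $2e^{-k\eta}$ for $\eta\le|t|\le1$. The second has modulus at most $\min\{1,1/(k|t|)\}$ for $|t|\le1$.

Consequently $|s|\le(2|t|)^n$ for $|t|\ge1$, and we can fix $L_1$, independent of $\varepsilon$, so that $|s|\|\bm\Theta\bm T\|\le e^{-n|t|}$ there. Since $d>1$, we can then fix $\varepsilon$ so small that $k\eta\ge C_0m$. This gives $|s|\|\bm\Theta\bm T\|\le2\min\{1,1/(k|t|)\}$ for $|t|\le1$.

For a unit vector $v$, the function $f=s\,v^*\bm\Theta\bm T$ therefore lies in $V_{n-1}$ and has $\|f\|^2\le CR/n$. Both factors of $s$ have modulus at least $1$ for imaginary $t$, so $|f(x_0+iR/n)v|\ge1/2$. This proves~\eqref{Klower}.
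\end{proof}

Since $|\bm\Psi_{n-1}v|^2\le v^*\bm K_nv$, formula~\eqref{CD2} and the bound for $\|\bm A_n\|$ yield
\begin{gather}\label{Kupper}
\bm K_n(Rz)\le C|\Im z|^{-2}\,\bm\Psi_n(Rz)^*\bm\Psi_n(Rz).
\end{gather}

\subsection{The differential system}

For $z\notin\RR$ let
\begin{gather*}
\bm\Phi_k(z)=\int\frac{\bm P_k(t)\bm W(t)}{t-z}\,dt\;\bm T^{-*}(z),\qquad \bm J=\begin{pmatrix}\bm0&\bm I\\-\bm I&\bm0\end{pmatrix},\\
\bm Z_n(z)=\begin{pmatrix}\bm\Psi_n(Rz)\\R^{-1}\bm A_n^*\bm\Psi_{n-1}(Rz)\end{pmatrix},\qquad
\bm S_n(z)=\begin{pmatrix}R\,\bm\Phi_n(Rz)\\\bm A_n^*\bm\Phi_{n-1}(Rz)\end{pmatrix}.
\end{gather*}
Up to the scaling and to constant factors on both sides, $(\bm Z_n,\bm S_n)$ is the solution $\bm X^n$ of the Riemann--Hilbert problem with constant jumps in~\cite[Section~3.1]{GIM}. The next result restates its properties in a form that is uniform in $n$.

\begin{Proposition}\label{system}
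The matrices $\bm Z_n$ and $\bm S_n$ satisfy
\begin{gather}\label{ode}
\bm Z_n'=n\bm F_n\bm Z_n,\qquad \bm S_n'=n\bm F_n\bm S_n,
\end{gather}
where $\bm F_n$ is a matrix polynomial whose degree and coefficients are bounded independently of $n$. The entire continuations $\bm S_n^\pm$ of $\bm S_n$ from $\CC_\pm$ satisfy $\bm S_n^+-\bm S_n^-=2\pi iR\bm Z_n$. Moreover,
\begin{gather}
\bm Z_n^*\bm J\bm Z_n=\bm S_n^*\bm J\bm S_n=\bm0,\qquad \bm S_n^*\bm J\bm Z_n=\bm I,\qquad \bm F_n^*\bm J+\bm J\bm F_n=\bm0,\label{sympl}\\
i\bm Z_n(z)^*\bm J\bm Z_n(z)=2\Im z\;\bm K_n(Rz),\label{flux}
\end{gather}
and for every row vector $\xi$,
\begin{gather}\label{Sbound}
|\xi\bm S_n^*(z)|\le e^{Cn}|z|^{-n}\,\frac{1+|z|}{|\Im z|}\,\big|\xi\bm T^{-1}(Rz)\big|.
\end{gather}
\end{Proposition}

\begin{Remark}
The matrix $\bm F_n(z)$ is conjugate, by a constant matrix, to $(R/n)\bm F_n(Rz;\bm G)$, where $\bm F_n(\cdot\,;\bm G)$ is the Lax matrix of~\cite[Theorem~3.1]{GIM}.
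\end{Remark}

\begin{proof}
The rows of $\bm\Psi_n'$ lie in $V_{n+d-1}$, so that $\bm\Psi_n'=\sum_k\bm D_{n,k}\bm\Psi_k$ with $\bm D_{n,k}=\int\bm\Psi_n'\bm\Psi_k^*\,dx=-\bm D_{k,n}^*$. These coefficients vanish for $|k-n|\ge d$, and $\|\bm D_{n,k}\|\le Cn/R$ by~\eqref{markov}. We eliminate all $\bm\Psi_k$ except $\bm\Psi_n$ and $\bm\Psi_{n-1}$ by means of~\eqref{ttrr}. By Proposition~\ref{size} this gives the equation for $\bm Z_n$ with a bounded $\bm F_n$.

Next, $\bm\Phi_k(z)=\int\bm\Psi_k(t)\bm k(t,z)\,dt$ with $\bm k=\bm T^*(t)\bm T^{-*}(z)/(t-z)$. We have
\begin{gather*}
(\partial_t+\partial_z)\bm k=\bm T^*(t)\,\frac{\bm G^*(t)-\bm G^*(z)}{t-z}\,\bm T^{-*}(z),\qquad (t-z)\bm k=\bm T^*(t)\bm T^{-*}(z),
\end{gather*}
and both integrate to zero against $\bm\Psi_k$ when $k\ge d$. Hence $\bm\Phi_k$ obeys the same differential and recurrence relations as $\bm\Psi_k$, and the equation for $\bm S_n$ follows. The jump is Plemelj's formula.

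The first three identities in~\eqref{sympl} come from~\eqref{CD}: we put $t=z$, or integrate in one or in both variables against $\bm W(t)\,dt/(t-z)$. They show that $(\bm Z_n,\bm S_n)$ is invertible, and differentiating them gives the last identity. Formula~\eqref{flux} is~\eqref{CD2}. Finally, by orthogonality the factor $1/(t-z)$ in $\bm\Phi_k$ can be replaced by $t^k/(z^k(t-z))$. Since the $L^2$ norm of $t^k\bm T$ is at most $(CR)^k$ for $k=n-1,n$, we get~\eqref{Sbound}.
\end{proof}

By~\eqref{Kupper} we can write
\begin{gather}\label{graph}
\bm Z_n(z)=\begin{pmatrix}\bm I\\\bm m_n(z)\end{pmatrix}\bm\Psi_n(Rz),\qquad \|\bm m_n(z)\|\le\frac{C}{|\Im z|}.
\end{gather}

\section{The extremal problem}\label{sec:extremal}

\subsection{Formulation and main result}

A function $a:\CC^N\to[-\infty,\infty)$ is \emph{ultrametric} if $a(0)=-\infty$ and
\begin{gather*}
a(\alpha v+\beta v')\le\max\{a(v),a(v')\},\qquad \alpha,\beta\in\CC.
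\end{gather*}
Its sublevel sets form a flag. Hence there is an \emph{adapted} basis, for which $a(v)=\max\{a(e_j):e^jv\ne0\}$, and any two ultrametric functions have a common adapted basis. We write $\Sigma(a)=\sum_ja(e_j)$ for an adapted basis. This is the minimum of the same sum over all bases.

We call $a:\CC\times\CC^N\to[-\infty,\infty)$ \emph{admissible} if
\begin{enumerate}\itemsep=0pt
\item[(U1)] $a(z,\cdot)$ is ultrametric for every $z$;
\item[(U2)] $a(\cdot,v)$ is subharmonic in $\CC$, or identically $-\infty$, for every $v$;
\item[(U3)] $a(x,v)\le0$ for $x\in\RR$;
\item[(U4)] $a(z,v)\le\tau(z,v)+\log|z|+\mathcal O(1)$ as $z\to\infty$, for every $v\ne0$.
\end{enumerate}

\begin{Theorem}\label{main}
Assume \eqref{pearson} and \eqref{stable}, and let $R=n^{1/d}$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] There is a largest admissible function $u$. For $v\ne0$ it is finite and locally Lipschitz in $z$, uniformly in $v$, and
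\begin{gather*}
\lim_{n\to\infty}\frac1n\log|\bm P_n(Rz)\bm T(Rz)v|=u(z,v),\qquad z\in\CC\setminus\RR.
\end{gather*}
\item[$(b)$] There are a probability measure $\nu$ on $\RR$, with bounded density, and a constant $\ell$ such that
\begin{gather}\label{delta}
\delta(z):=\Sigma(u(z,\cdot))=\sum_{j=1}^Nq_j(z)+N\int\log|z-x|\,d\nu(x)+\ell .
\end{gather}
The normalized counting measures of the zeros of $\bm P_n(R\,\cdot)$ converge weakly to $\nu$, and
\begin{gather}\label{freudconst}
\lim_{n\to\infty}\frac1n\sum_{k=1}^n\log\big|\det\big(k^{-1/d}\bm A_k\big)\big|=\frac Nd-\ell .
\end{gather}
\item[$(c)$] The support of $\nu$ is the set $\Delta=\{x\in\RR:\max_vu(x,v)=0\}$, which is a compact interval. The smallest and the largest zero of $\bm P_n(R\,\cdot)$ converge to its endpoints.
\item[$(d)$] The polynomials $\det(y\bm I-\bm F_n(z))$ converge to a polynomial $\chi(z,y)$. For $z\notin\RR$,
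\begin{gather}\label{stieltjes}
z^{d-1}\tr\bm M+N\int\frac{d\nu(x)}{z-x}
\end{gather}
is a sum of $N$ of the $2N$ roots of $\chi(z,\cdot)$. In particular, the density of $\nu$ is piecewise algebraic.
\end{enumerate}
\end{Theorem}

\begin{Remark}
For a fixed $v$, conditions (U2)--(U4) form a scalar obstacle problem, and (U1) couples these problems. The existence of a largest element is part of the assertion, since the usual upper envelope argument gives no information on its growth at infinity or on its relation to $\bm P_n$.
\end{Remark}

\begin{Remark}
The string equations of~\cite{GIM} describe the passage from $\bm F_n$ to $\bm F_{n+1}$. Part~$(d)$ says that, after scaling, the solution of these equations given by the MOPRL approaches one fixed isospectral set.
\end{Remark}

\subsection{Two lemmas}

Let $a$ be ultrametric on column vectors and $b$ on row vectors. We define
\begin{gather*}
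\langle a,b\rangle=\inf\Big\{\max_i\big(a(v_i)+b(\xi_i)\big):\ \sum_iv_i\xi_i=\bm I\Big\},
\end{gather*}
the infimum being over finite sums.

\begin{Lemma}\label{pairing}
If $(e_j)$ is adapted to $a$, or $(e^j)$ is adapted to $b$, then
\begin{gather}\label{pairformula}
\langle a,b\rangle=\max_j\big(a(e_j)+b(e^j)\big).
\end{gather}
Suppose that $a(z,v)$ satisfies {\rm(U1)} and {\rm(U2)}, and that in some open set $b(z,\xi)=\max_k(h_k(z)+c_k(\xi))$, with finitely many harmonic $h_k$ and ultrametric $c_k$. Then $\langle a(z,\cdot),b(z,\cdot)\rangle$ is subharmonic or $-\infty$ there.
\end{Lemma}

\begin{proof}
Let $(e_j)$ be adapted to $a$; the other case is symmetric. If $\sum v_i\xi_i=\bm I$, then $e^j=\sum_i(e^jv_i)\xi_i$. So $b(e^j)\le b(\xi_i)$ for some $i$ with $e^jv_i\ne0$, and for this $i$ also $a(e_j)\le a(v_i)$. This proves~\eqref{pairformula}.

Using a basis adapted to $a(z,\cdot)$ we find that the pairing equals $\max_k(h_k(z)+\langle a(z,\cdot),c_k\rangle)$. Using a basis adapted to $c_k$, which does not depend on $z$, we see that $\langle a(z,\cdot),c_k\rangle$ is a maximum of finitely many subharmonic functions.
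\end{proof}

The second lemma is a rough WKB estimate. We include its proof because we must allow multiple eigenvalues and an arbitrary rate of convergence.

\begin{Lemma}\label{wkb}
Let $\bm H_n$ be holomorphic square matrices converging uniformly near $z_0$ to $\bm H$, and suppose that the number of distinct eigenvalues of $\bm H$ is constant near $z_0$. List the eigenvalues $\eta_j(z)$ with multiplicity and put $h_j(z)=\Re\int_{z_0}^z\eta_j$. Then, in a fixed neighborhood of $z_0$, the system $\bm Y'=n\bm H_n\bm Y$ has a fundamental solution
\begin{gather*}
\bm L_n(z)\diag\big(e^{nh_j(z)}\big),\qquad \log\big\|\bm L_n^{\pm1}(z)\big\|=o(n)\ \ \text{uniformly}.
\end{gather*}
The same holds when the limits are taken along an ultrafilter.
\end{Lemma}

\begin{proof}
We may assume that $\bm H_0=\bm H(z_0)$ is block diagonal, with one block for each distinct eigenvalue. Take a square centered at $z_0$, oriented so that $\Re(\lambda z)$ is nonconstant on every side for each nonzero difference $\lambda$ of eigenvalues of $\bm H_0$. On an off-diagonal block, $\operatorname{ad}\bm H_0$ has a single eigenvalue $\lambda\ne0$. Let $z_*$ be the vertex at which $\Re(\lambda z)$ is largest, and define on this block
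\begin{gather*}
(\mathcal R_n\bm\phi)(z)=n\int_{z_*}^ze^{n(z-s)\operatorname{ad}\bm H_0}\bm\phi(s)\,ds .
\end{gather*}
Since $\Re(\lambda(z-z_*))\le-c|z-z_*|$ in the square, $\mathcal R_n$ is bounded in the supremum norm, independently of $n$ and of the size of the square.

Put $\bm E=\bm H_n-\bm H_0$. If the square is small and $n$ is large, the contraction principle gives a small holomorphic off-diagonal solution of
\begin{gather*}
\bm X=\mathcal R_n\big([\bm E(\bm I+\bm X)]_{\rm off}-\bm X[\bm E(\bm I+\bm X)]_{\rm diag}\big).
\end{gather*}
The gauge transformation $\bm I+\bm X$ then replaces $\bm H_n$ by the block diagonal matrix $\bm\Lambda_n=\bm H_0+[\bm E(\bm I+\bm X)]_{\rm diag}$.

On a smaller square the $\bm\Lambda_n$ are equicontinuous, and $\bm\Lambda_n=(\bm I+\bm X)^{-1}\bm H_n(\bm I+\bm X)+\mathcal O(1/n)$ by Cauchy's estimates. So each block has the form $\eta_j(z)\bm I+\bm N_n(z)$, where $\bm N_n$ is bounded and its spectral radius tends to zero. Fix $t\geq 2$. Over a segment of length at most $t/n$ the propagator of $\bm Y'=n\bm N_n\bm Y$ is within $o(1)$ of the exponential of a nilpotent matrix of norm $\mathcal O(t)$. Its norm and that of its inverse are therefore at most $Ct^k$, where $k$ is the size of the system. Over a segment of fixed length the bound is $\exp(Cn\,t^{-1}\log t)$, and $t$ is arbitrary.
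\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix a free ultrafilter on $\NN$, and take all limits along it. Once a limit is shown not to depend on the ultrafilter, it exists in the ordinary sense. Let $\bm F=\lim\bm F_n$, and define for $z\in\CC$
\begin{gather*}
u(z,v)=\lim\frac1n\log|\bm Z_n(z)v|,\qquad w_\pm(z,\xi)=\lim\frac1n\log\big|\bm S_n^\mp(\bar z)\xi^*\big|.
\end{gather*}
By~\eqref{ode}, the functions under the limits are locally Lipschitz in $z$, uniformly in $n$, $v$ and $\xi$. They are bounded above by~\eqref{pointwise} and~\eqref{Sbound}. The identity $\bm S_n^*\bm J\bm Z_n=\bm I$ gives
\begin{gather}\label{wronskian}
u(z,v)+w_\pm(z,\xi)\ge0\qquad\text{whenever }\xi v\ne0.
\end{gather}
So the limits are finite for nonzero vectors, and they are locally uniform in $z$. They are ultrametric in the vector and subharmonic in $z$. Condition (U4) for $u$ follows from~\eqref{pointwise}. Condition (U3) follows from $\int_\RR\|\bm Z_n\|^2dx\le C$ and the Lipschitz bound. Thus $u$ is admissible.

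\medskip\noindent
\emph{Step $1$: $u$ is the largest admissible function.} Let $a$ be admissible and $0<t<1$, and put
\begin{gather*}
a^t(z,v)=t\,a\big(t^{-1/d}z,v\big),\qquad g_\pm(z)=\big\langle a^t(z,\cdot),w_\pm(z,\cdot)\big\rangle .
\end{gather*}
Since $\tau$ is homogeneous, $a^t$ satisfies (U1)--(U4) with $t\log|z|$ in place of $\log|z|$. We show that $g_\pm\le0$ in $\CC_\pm$ outside a finite set.

Let $\mathcal E$ consist of the points where the number of distinct eigenvalues of $\bm F$ drops, together with their conjugates. This set is finite. Near any point outside $\mathcal E$, Lemma~\ref{wkb} applied to~\eqref{ode} shows that $w_\pm$ has the form required in Lemma~\ref{pairing}. Indeed, $\bm S_n^\mp$ equals $\bm L_n\diag(e^{nh_k})\bm C_n$ with a constant matrix $\bm C_n$, and we take for $c_k(\xi)$ the limit of $n^{-1}\log|(\bm C_n\xi^*)_k|$. Hence $g_+$ and $g_-$ are subharmonic in $\CC\setminus\mathcal E$. They are also locally bounded above in $\CC$.

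Cover the plane by finitely many sectors with Stokes bases. By \eqref{stokes}, \eqref{Sbound} and continuity, for large $z\in\overline{\CC}_\pm$ in such a sector we have
\begin{gather*}
a^t(z,e_j)\le q_j(z)+t\log|z|+C,\qquad w_\pm\big(z,e^j\big)\le-q_j(z)-\log|z|+C.
\end{gather*}
Therefore $g_\pm(z)\to-\infty$ as $z\to\infty$ in $\overline{\CC}_\pm$.

The jump relation for $\bm S_n$ gives $w_\pm(z,\xi)\le\max\{w_\mp(z,\xi),\max_vu(\bar z,v)\}$. By~\eqref{pairformula},
\begin{gather*}
g_\pm(z)\le\max\Big\{g_\mp(z),\ \max_va^t(z,v)+\max_vu(\bar z,v)\Big\}.
\end{gather*}
The last sum is upper semicontinuous, and nonpositive on $\RR$ by (U3). So for every $\varepsilon>0$ we have $\max\{g_+,\varepsilon\}=\max\{g_-,\varepsilon\}$ in a neighborhood of $\RR$. The function equal to $\max\{g_\pm,\varepsilon\}$ in $\overline{\CC}_\pm$ is then bounded, subharmonic outside $\mathcal E$, and equal to $\varepsilon$ near infinity. By the maximum principle it equals $\varepsilon$ outside $\mathcal E$. Hence $g_\pm\le0$ in $\CC_\pm\setminus\mathcal E$.

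Let $z\in\CC_\pm\setminus\mathcal E$, and let $(e^j)$ be adapted to $w_\pm(z,\cdot)$. By \eqref{pairformula} and \eqref{wronskian},
\begin{gather*}
a^t(z,v)\le\max_{e^jv\ne0}a^t(z,e_j)\le\max_{e^jv\ne0}\big({-}w_\pm\big(z,e^j\big)\big)\le u(z,v).
\end{gather*}
An inequality between subharmonic functions that holds almost everywhere holds everywhere. Thus $t\,a(z,v)\le u(t^{1/d}z,v)$ for all $z$, and letting $t\to1$ gives $a\le u$. In particular $u$ does not depend on the ultrafilter. With~\eqref{graph}, this proves~$(a)$.

\medskip\noindent
\emph{Step $2$: the zeros.} Taking $a=u$ in Step~1 and letting $t\to1$, we get $\langle u,w_\pm\rangle\le0$ in $\CC_\pm$. Let $z\notin\RR$ and let $(e_j)$ be adapted to $u(z,\cdot)$. We claim that
\begin{gather}\label{frame}
\bm\Psi_n(Rz)\,(e_1,\dots,e_N)=\bm L_n\diag\big(e^{nu(z,e_j)}\big),\qquad \log\big\|\bm L_n^{\pm1}\big\|=o(n).
\end{gather}
The columns of $\bm L_n$ have size $e^{o(n)}$ by~$(a)$. By \eqref{sympl} and \eqref{graph}, $\bm\Psi_n^{-1}=\bm S_n^*\bm J\left(\begin{smallmatrix}\bm I\\\bm m_n\end{smallmatrix}\right)$. So the $j$-th row of $\bm L_n^{-1}$ is at most $\exp(n(u(z,e_j)+w_\pm(z,e^j))+o(n))\le e^{o(n)}$, which proves the claim.

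It follows that $n^{-1}\log|\det\bm\Psi_n(Rz)|\to\delta(z)$. By Liouville's formula, $n^{-1}\log|\det\bm T(Rz)|\to\sum q_j(z)$. If $\nu_n$ is the normalized counting measure in~$(b)$, then
\begin{gather*}
\frac1n\log|\det\bm P_n(Rz)|=N\int\log|z-x|\,d\nu_n(x)+\ell_n,\qquad \ell_n=\frac1n\log\big(R^{nN}|\det\bm\kappa_n|\big).
\end{gather*}
The supports of the $\nu_n$ are uniformly bounded by~\eqref{markov}. So $\nu=\lim\nu_n$ and $\ell=\lim\ell_n$ satisfy~\eqref{delta} for $z\notin\RR$, and this identity determines them. The function $\delta$ is locally Lipschitz, being a minimum over bases. Hence~\eqref{delta} holds everywhere and $\nu$ has a bounded density. Finally, \eqref{freudconst} follows from $\bm A_1\cdots\bm A_n=\bm\kappa_0\bm\kappa_n^{-1}$ and Stirling's formula. This proves~$(b)$.

\medskip\noindent
\emph{Step $3$: the support.} The function $\tau$ is admissible, so that $u\ge\tau$ and
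\begin{gather}\label{origin}
u(0,v)=0,\qquad v\ne0.
\end{gather}
The set $\Delta$ is compact by (U4). Since $u^t\le u$, we have $t^{1/d}\Delta\subset\Delta$ for $0<t<1$, and so $\Delta$ is an interval containing $0$.

Differentiating~\eqref{flux} in $\Im z$ gives $\|\bm K_n(Rx)\|\le Cn\|\bm Z_n(x)\|^2$ for $|x|\le L$. Together with~\eqref{tail}, this shows that for unit vectors $f\in V_{n-1}$ the integral of $(1+x^2)|f|^2$ over the set where $x/R$ is outside a fixed neighborhood of $\Delta$ is exponentially small. So all the zeros of $\bm P_n(R\,\cdot)$ eventually lie in any neighborhood of $\Delta$. In particular $\supp\nu\subset\Delta$, and $\Delta$ is not a point.

Conversely, let $I=[x_0-\eta,x_0+\eta]$ lie in the interior of $\Delta$. Choose $t<1$ such that $t^{-1/d}I$ does too, and let $m=\lfloor tn\rfloor$. We have $m^{-1}\log\|\bm Z_m\|\to0$ uniformly on $\Delta$. Hence some row $f$ of $\bm\Psi_m$ or $\bm\Psi_{m-1}$ satisfies $|f(Rx)|\ge e^{-o(n)}$ on a subset of $I$ of measure at least $\eta/N$. For a small $c>0$ and $k=\lfloor(1-t)n/4\rfloor$, the polynomial
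\begin{gather*}
\pi(x)=\big(1+c\big(\eta^2-(x-x_0)^2\big)\big)^k
\end{gather*}
is at least $1$ on $I$, and at most $e^{-c'n}$ for $|x-x_0|\ge2\eta$, $|x|\le L$.

Let $s$ be a polynomial of degree at most $\varepsilon n$ with $\max_{[-L,L]}|s|=1$, and define $g(Rx)=s(x)\pi(x)f(Rx)$. For small $\varepsilon$ we have $g\in V_{n-1}$, and $\|g\|\ge e^{-C\varepsilon n-o(n)}$ by the Remez inequality. If also $C\varepsilon<c'$, the bound on $\pi$ and~\eqref{tail} give $\|(x/R-x_0)g\|\le3\eta\|g\|$. These functions span a space of dimension at least $\varepsilon n$ on which the same inequality holds. By the min-max principle, $\bm P_n(R\,\cdot)$ has at least $\varepsilon n$ zeros within $3\eta$ of $x_0$. As $\eta$ is arbitrarily small, $x_0\in\supp\nu$. This proves~$(c)$.

\medskip\noindent
\emph{Step $4$: the spectral curve.} By \eqref{ode} and \eqref{graph}, $\bm\Psi_n(Rz)$ solves $\bm Y'=n\bm H_n\bm Y$ in $\CC\setminus\RR$, where $\bm H_n=(\bm I,\bm0)\bm F_n\left(\begin{smallmatrix}\bm I\\\bm m_n\end{smallmatrix}\right)$ is locally bounded. Let $\bm H$ and $\bm m$ be the limits. Since $\bm m_n'/n\to\bm0$,
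\begin{gather}\label{invariant}
\bm F\begin{pmatrix}\bm I\\\bm m\end{pmatrix}=\begin{pmatrix}\bm I\\\bm m\end{pmatrix}\bm H .
\end{gather}
By~\eqref{sympl} we have $\bm m^*=\bm m$ and $(\bm I,\bm m^*)\bm J\bm F=-\bm H^*(\bm I,\bm m^*)\bm J$. Thus $\bm F$ acts as $\bm H$ on the graph of $\bm m$ and as $-\bm H^*$ on the quotient, and
\begin{gather}\label{chi}
\det(y\bm I-\bm F)=\det(y\bm I-\bm H)\det(y\bm I+\bm H^*).
\end{gather}

Let $z_0\notin\RR\cup\mathcal E$, and let $\eta_j$ be the eigenvalues of $\bm H$. For $z$ near $z_0$ take a basis adapted to both $u(z,\cdot)$ and $u(z_0,\cdot)$. Both \eqref{frame} and Lemma~\ref{wkb} give the exponential rates of the singular values of $\bm\Psi_n(Rz)\bm\Psi_n(Rz_0)^{-1}$. Therefore, as multisets,
\begin{gather}\label{relative}
\big\{u(z,e_j)-u(z_0,e_j)\big\}_{j=1}^N=\Big\{\Re\int_{z_0}^z\eta_j\Big\}_{j=1}^N .
\end{gather}
Letting $z\to z_0$ in the direction $\zeta$, we see that $u$ determines $\sum_j(\Re(\eta_j(z_0)\zeta))^k$ for all $k$ and $\zeta$. The coefficient of $\zeta^k$ gives $\sum_j\eta_j(z_0)^k$. So the polynomial~\eqref{chi} does not depend on the ultrafilter. Finally, $\tr\bm H_n$ is $1/n$ times the logarithmic derivative of $\det\bm\Psi_n(Rz)$, so that~\eqref{stieltjes} equals $\tr\bm H$. This proves~$(d)$.\qed

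\subsection{Dependence on the weight}

The limit is rigid in two ways. It has no continuous moduli apart from the spectrum of $\bm M$, and it survives rough perturbations that destroy the Pearson equation.

\begin{Corollary}
$(i)$ The measure $\nu$ does not depend on $\bm T(0)$. For given $d$ and $\mu_1,\dots,\mu_N$ there are at most countably many possible measures $\nu$.

$(ii)$ Let $\widetilde{\bm W}$ be a measurable weight with $e^{-\theta}\bm W\le\widetilde{\bm W}\le e^{\theta}\bm W$, where $\theta(x)=o(|x|^d)$ is locally bounded. Then the limits in parts $(a)$ and $(b)$ of Theorem~{\rm\ref{main}} hold for its orthonormal polynomials, with the same $\bm T$, $u$, $\nu$ and $\ell$.
\end{Corollary}

\begin{proof}
$(i)$ Conditions (U1)--(U3) and the sum $\Sigma$ are invariant under every bijection of $\CC^N$ that is linear, or that applies a field automorphism of $\CC$ to the coordinates. So $\delta$ does not change when such a bijection is applied to the argument $v$ of $\tau$. A change of $\bm T(0)$ is a linear bijection. For given $\mu_j$, the function $\tau$ is determined by the Stokes bases of $2d$ fixed sectors, that is, by a point of $\CC^{2dN^2}$. The automorphisms of $\CC$ have only countably many orbits on this space, at most one for each prime ideal of the ring of polynomials with rational coefficients.

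$(ii)$ By~\eqref{pointwise}, the two norms agree up to a factor $e^{o(n)}$ on polynomials of degree at most $n$, and an estimate like~\eqref{tail} holds for $\widetilde{\bm W}$. Hence the zeros and $\|\widetilde{\bm A}_n\|$ are $\mathcal O(R)$. Put $\widetilde{\bm\Psi}_n=\widetilde{\bm P}_n\bm T$. By the extremal property of the kernels, $\widetilde{\bm K}_n$ and $\bm K_n$ agree up to $e^{o(n)}$ as quadratic forms. At a point $Rz$ with $z\notin\RR$, the proof of~\eqref{Kupper} gives $c\widetilde{\bm K}_n\le\widetilde{\bm\Psi}_n(Rz)^*\widetilde{\bm\Psi}_n(Rz)\le\widetilde{\bm K}_{n+1}$. The same holds without tildes, and $\bm K_{n+1}\le C\bm K_n$ by \eqref{ttrr} and Proposition~\ref{size}. So $|\widetilde{\bm\Psi}_nv|=e^{o(n)}|\bm\Psi_nv|$ uniformly in $v$, and Step~2 applies.
\end{proof}

\section{Illustrative examples}\label{sec:examples}

Let $\omega$ be the extremal function for $N=1$ and $M=-1$. It is classical~\cite{ST} that
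\begin{gather*}
\omega(z)=-\Re z^d/d+\int\log|z-x|\,d\sigma(x)+\text{const},
\end{gather*}
where $\sigma$ is the Ullman distribution on $[-b,b]$, with $b^d=2^d\binom{d}{d/2}^{-1}$. The measure $\sigma$ is even and has a positive continuous density in $(-b,b)$. The function $\omega$ vanishes on $[-b,b]$ and is strictly decreasing on $[b,\infty)$. For $\lambda>0$ we write $\omega_\lambda(z)=\omega(\lambda^{1/d}z)$, and $\sigma_\lambda$ for the corresponding dilate of $\sigma$.

If $\bm G$ is diagonal, then $\nu$ is the \emph{Ullman mixture}
\begin{gather*}
\nu_0=\frac1N\sum_{j=1}^N\sigma_{r_j},\qquad r_j=-\Re\mu_j.
\end{gather*}
If all the $\mu_j$ are equal, then $\tau$ does not depend on $v$, and again $\nu=\nu_0$. This covers the Freud weights of~\cite[Section~4.2]{GIM}. We now let the $\mu_j$ differ.

\subsection{The Hermite case}

\begin{Theorem}\label{hermite}
Let $d=2$, so that $\bm G(x)=\bm Mx+\bm G(0)$ with $\bm G(0)$ arbitrary. Then $\nu=\nu_0$, the mixture of the semicircle laws of radii $\sqrt{2/r_j}$. Moreover, $\bm B_n/\sqrt n\to\bm0$, and the eigenvalues of $\bm A_n^*\bm A_n/n$ converge to $1/(2r_1),\dots,1/(2r_N)$.
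\end{Theorem}

\begin{Remark}
The monic recurrence coefficients $\bm\alpha_n$ and $\bm\beta_n$ of~\cite{GIM} are similar to $\bm B_n$ and $\bm A_n^*\bm A_n$. So the theorem gives the limits of the eigenvalues of $\bm\alpha_n/\sqrt n$ and $\bm\beta_n/n$.
\end{Remark}

\begin{proof}
\emph{The extremal function.} Here $\omega(z)=-\Re\int_{\sqrt2}^z\sqrt{s^2-2}\,ds$. The function $g_r=\omega_r+r\Re z^2/2$ is subharmonic and equals $\log|z|+\mathcal O(1)$ at infinity. Put $u_j=q_j+g_{r_j}$. On the real and imaginary axes,
\begin{gather*}
q_j=-r_jz^2/2,\qquad u_j=\psi(q_j),\qquad\text{where }\psi(q)=\omega\big(\sqrt{-2q}\big).
\end{gather*}
The function $\psi$ vanishes on $[-1,0]$ and is strictly increasing on the rest of $\RR$.

Each closed quadrant has a Stokes basis, and in that quadrant we define
\begin{gather*}
\widetilde u(z,v)=\max\big\{u_j(z):e^jv\ne0\big\}.
\end{gather*}
On the axes $\widetilde u=\psi\circ\tau$, so the four definitions agree. Conditions (U1), (U3) and (U4) are clear, and so is (U2) off the axes. Let $z_0\ne0$ lie on an axis, and let $r=-2\tau(z_0,v)/z_0^2$. For $z$ near $z_0$ the maximum in~\eqref{tau} is attained at an index with $r_j=r$. Hence $\widetilde u(z,v)\ge\tau(z,v)+g_r(z)$, with equality at $z_0$. This gives the sub-mean value inequality at $z_0$, and the origin is removable. So $\widetilde u$ is admissible and $\widetilde u\le u$.

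For the converse let $t<1$ and $D(z)=\max_{v\ne0}(u^t(z,v)-\widetilde u(z,v))$. In each quadrant $D=\max_j(u^t(\cdot,e_j)-u_j)$. So $D$ is continuous, subharmonic off the axes, and tends to $-\infty$ at infinity.

Suppose that $D(z_0)>0$ at a point $z_0\ne0$ of an axis. Let $(f_j)$ be a Stokes basis of a sector containing $z_0$ in its interior. It is adapted to $\widetilde u(z_0,\cdot)$, so $D(z_0)=u^t(z_0,f_j)-u_j(z_0)$ for some $j$. We have $u_j(z_0)\ne0$: this is automatic on the imaginary axis, and follows from (U3) on the real axis. In particular $u_j$ is harmonic near $z_0$.

Let $z$ be near $z_0$, and let $e_k$ occur in the expansion of $f_j$ in the basis of the quadrant of $z$. Then $q_k\le q_j$ at $z$ and at $z_0$. If $r_k=r_j$, then $u_k(z)-u_j(z)=q_k(z)-q_j(z)\le0$. Otherwise $q_k(z_0)<q_j(z_0)$, so that $u_k<u_j$ near $z_0$. Thus $\widetilde u(z,f_j)\le u_j(z)$, and $D\ge u^t(\cdot,f_j)-u_j$ near $z_0$, with equality at $z_0$.

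It follows that $\max\{D,0\}$ is subharmonic, and hence zero. Letting $t\to1$ we obtain $u=\widetilde u$. So $\delta=\sum u_j$ and $\nu=\nu_0$.

\smallskip
\emph{The limit of the Lax matrix.} Write $\mu_j=-r_j+is_j$. By~\eqref{relative}, the eigenvalues of $\bm H$ are $\eta_j=is_jz-(r_j^2z^2-2r_j)^{1/2}$, where the root behaves like $r_jz$ at infinity. By~\eqref{chi},
\begin{gather}\label{ellipses}
\frac{\chi(x,ip)}{\chi(0,0)}=\prod_{j=1}^N\big(1-Q_j(x,p)\big),\qquad Q_j=\frac{(p-s_jx)^2+r_j^2x^2}{2r_j}.
\end{gather}

Let $\bm M_n=\bm\kappa_n\bm M\bm\kappa_n^{-1}$. Comparing leading coefficients gives $\bm D_{n-1,n}=\bm M_{n-1}\bm A_n=\bm A_n\bm M_n$, so that $\bm M_n$ is bounded. Let $\bm M_\infty$, $\bm b$, $\bm B$ and $\bm D$ be the limits of $\bm M_n$, $\bm A_n^*\bm A_n/n$, $\bm B_n/\sqrt n$ and $\bm D_{n,n}/\sqrt n$ along an ultrafilter. The elimination in the proof of Proposition~\ref{system} gives $\bm F=\bm F_0+z\bm F_1$, with
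\begin{gather*}
\bm F_1=\begin{pmatrix}\bm M_\infty&\bm0\\\bm0&-\bm M_\infty^*\end{pmatrix},\qquad
\bm F_0=\begin{pmatrix}\bm E&\bm\Gamma\\-\bm\Gamma'&-\bm E^*\end{pmatrix},\\
\bm E=\bm D-\bm M_\infty\bm B,\qquad \bm\Gamma=-(\bm M_\infty+\bm M_\infty^*),\qquad \bm\Gamma'=-(\bm b\bm M_\infty+\bm M_\infty^*\bm b).
\end{gather*}

We claim that $-\bm J\bm F_0>0$. The Hermitian form $i\bm J$ has signature $(N,N)$, and $i\bm F_0$ is self-adjoint for it by~\eqref{sympl}. By~\eqref{flux}, the form is nonnegative on the graph of $\bm m(z)$ for $z\in\CC_+$. For small $z\in\CC_+$, by~\eqref{invariant}, this graph is the spectral subspace of $\bm F(z)$ for the $N$ eigenvalues close to $-i\sqrt{2r_j}$. Letting $z\to0$, we see that the form is nonnegative on the spectral subspace of $i\bm F_0$ for its positive eigenvalues $\sqrt{2r_j}$. The spectral subspace for the negative eigenvalues is its orthogonal complement. So the form is positive definite on the first and negative definite on the second, and $(i\bm J)(i\bm F_0)>0$.

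\smallskip
\emph{Splitting.} We use an argument in the spirit of Motzkin and Taussky~\cite{MT}. For real $x$ and $p$, the matrix $\bm C(x,p)=\bm F_0^{-1}(x\bm F_1-ip\bm I)$ is self-adjoint for the inner product $-\bm J\bm F_0$. By~\eqref{ellipses} its eigenvalues are $\pm\sqrt{Q_j}$. The spectral projections of $\bm C^2$ are rational functions of $x/p$, with possible poles only where $Q_j=Q_k$ for some $\mu_j\ne\mu_k$. Such forms $Q_j$ and $Q_k$ are distinct, positive and have the same determinant, so their difference is indefinite and its two zeros are real. But for real $x/p$ the projections are orthogonal, hence bounded. So they are constant.

Thus $\CC^{2N}$ splits into subspaces invariant under $\bm F_0$ and $\bm F_1$, one for each distinct eigenvalue $\mu=-r+is$, on which $\bm C^2=Q\bm I$ for the corresponding form $Q$. Comparing coefficients, on this subspace
\begin{gather*}
\bm F_0^2=-2r\bm I,\qquad (\bm F_1-is\bm I)^2=r^2\bm I,\qquad \bm F_0(\bm F_1-is\bm I)=-(\bm F_1-is\bm I)\bm F_0 .
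\end{gather*}
Therefore $\bm F_1$ is diagonalizable, and $\bm F_0$ interchanges its eigenspaces for $\mu$ and $-\bar\mu$. These are $\ker(\bm M_\infty-\mu)\oplus0$ and $0\oplus\ker(\bm M_\infty^*-\bar\mu)$. It follows that $\bm E=\bm0$, and that $\bm\Gamma\bm\Gamma'=2r$ on $\ker(\bm M_\infty-\mu)$.

If $v\in\ker(\bm M_\infty^*-\bar\mu)$, then $\bm\Gamma v=-(\bm M_\infty+\bar\mu)v$ lies in $\ker(\bm M_\infty-\mu)$. So does $v$, because $\bm M_\infty+\bar\mu$ is invertible. Hence $\bm M_\infty$ is normal, $\bm\Gamma$ has the eigenvalues $2r_j$, and $\bm\Gamma'=\bm I$. Since $\bm D^*=-\bm D$, we have arrived at the Lyapunov equations
\begin{gather*}
\bm b\bm M_\infty+\bm M_\infty^*\bm b=-\bm I,\qquad \bm M_\infty\bm B+\bm B\bm M_\infty^*=\bm0 .
\end{gather*}
Their unique solutions are $\bm b=\bm\Gamma^{-1}$ and $\bm B=\bm0$. As the ultrafilter was arbitrary, the proof is complete.
\end{proof}

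\subsection{The Freud case}

Now let $d=4$ and $N=2$, and let $\bm G$ have real coefficients, with
\begin{gather*}
\bm M=-\diag(\lambda_1,\lambda_2),\qquad 0<\lambda_1<\lambda_2 .
\end{gather*}
For $k=1,3$ we have $q_1<q_2$ in the sector $|\arg z-k\pi/4|<\pi/8$. By Lemma~\ref{sector} there is a unique line $\mathcal L_k\subset\CC^2$ on which $\tau=q_1$ in this sector. It corresponds to the solution that is recessive there. The equality $\mathcal L_1=\mathcal L_3$ means that the Stokes multiplier of $\bm T$ across the positive imaginary axis vanishes.

\begin{Theorem}\label{freud}
If $\mathcal L_1\ne\mathcal L_3$, then $\nu\ne\nu_0$.
\end{Theorem}

\begin{Remark}
Take
\begin{gather*}
\bm G(x)=\begin{pmatrix}-\lambda_1x^3&0\\\varepsilon&-\lambda_2x^3\end{pmatrix},\qquad \bm T(0)=\bm I,\qquad \varepsilon\in\RR.
\end{gather*}
Solving the triangular system, we find that $\mathcal L_k$ is spanned by $(1,-\varepsilon\gamma e^{ik\pi/4})^T$, where $\gamma=\int_0^\infty e^{-(\lambda_2-\lambda_1)s^4/4}ds$. So $\nu=\nu_0$ for $\varepsilon=0$, but for no other value of $\varepsilon$. Since recessive solutions depend analytically on the coefficients, it follows that $\nu\ne\nu_0$ for an open dense set of real lower order terms.
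\end{Remark}

\begin{proof}
We may take $\bm T(0)=\bm I$, so that $u(\bar z,\bar v)=u(z,v)$. Let $u_+(z)\ge u_-(z)$ be the largest and the smallest value of $u(z,v)$ for $v\neq0$. Then $\delta=u_++u_-$. Put $h=u_+-u_-$.

Where $h>0$, the value $u_-$ is taken on a unique line, which is locally constant by continuity. Moreover $u_-$ is harmonic there, also at real points. Indeed, replacing $u$ on that line by its Poisson integral in a small disc gives an admissible function, which cannot exceed $u$. Hence $h=\delta-2u_-$ is harmonic near each point of $\CC_+$ where it is positive. Near a point $z_0\in\CC_+\setminus\mathcal E$ where it vanishes, \eqref{relative} gives $h=|\Re\int_{z_0}^z(\eta_1-\eta_2)|$. So $h^2$ is real analytic in the connected set $\CC_+\setminus\mathcal E$.

Suppose that $\nu=\nu_0$. By \eqref{delta} and \eqref{origin}, $\delta=\omega_{\lambda_1}+\omega_{\lambda_2}$. On the interval $(b\lambda_2^{-1/4},b\lambda_1^{-1/4})\subset\supp\nu$ we have $u_+=0$ by Theorem~\ref{main}$(c)$, and so $u_-=\omega_{\lambda_2}<0$. Both $u_-$ and $\omega_{\lambda_2}$ are harmonic near this interval and symmetric with respect to it, so they coincide near it. With $\phi=\omega_{\lambda_2}-\omega_{\lambda_1}$, we get $h^2=\phi^2$ on an open subset of $\CC_+$. Therefore $h=|\phi|$ throughout $\CC_+$.

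The function $\phi$ is harmonic in $\CC_+$, nonpositive on $\RR$, and invariant under $z\mapsto-\bar z$. Since the density of $\sigma$ is positive at the origin, $\phi(iy)>0$ for small $y>0$. Let $\Omega$ be the component of $\{\phi>0\}\cap\CC_+$ containing these points. It is symmetric about the imaginary axis. In $\Omega$ we have $u_+=\omega_{\lambda_2}>\omega_{\lambda_1}=u_-$, and $u_-$ is taken on one fixed line $\mathcal L$.

As $\phi=0$ on $\partial\Omega$, the Phragm\'en--Lindel\"of principle gives points $z\in\Omega$ where $\phi$ is arbitrarily large. Since $\phi=q_2-q_1+\mathcal O(1)$, such a point lies in the sector of $\mathcal L_1$ or of $\mathcal L_3$, and $-\bar z$ lies in the other one. If $z$ is in the sector of $\mathcal L_k$ and $v\in\mathcal L_k$, then (U4) gives $u(z,v)\le\omega_{\lambda_1}(z)+C<u_+(z)$. So $\mathcal L=\mathcal L_k$. Applying this to $z$ and to $-\bar z$, we obtain $\mathcal L_1=\mathcal L_3$.
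\end{proof}

\section{Final remarks}

For the weights \eqref{pearson}, \eqref{stable}, the extremal problem (U1)--(U4) plays the role that the equilibrium problem plays for scalar exponential weights. Its data are the eigenvalues of $\bm M$ and the relative position of the Stokes flags of $\bm T$. The flags have no effect on the zero distribution in the Hermite case, but they do in the quartic case.

Three questions remain open. First, for $d\ge4$ we have proved the exact order of the recurrence coefficients and the convergence of their geometric mean and of the spectral curve, but not the convergence of $\bm A_n^*\bm A_n/n^{2/d}$ or of its eigenvalues. When the curve $\chi=0$ has positive genus one should expect oscillations instead. Second, our asymptotics are of $n$-th root type, and the function $u$ is a natural starting point for a steepest descent analysis. Third, we have not treated a leading coefficient $\bm M$ with eigenvalues on the imaginary axis. In that case different directions can decay with different powers of $x$, and several scales appear at once.

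\end{document}
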